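\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\one}{\hat{1}}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
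\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{The Rational Homology of the Common Basis Complex of a Finite Local Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finite commutative local ring. Rognes' connectivity conjecture predicts that the common basis complex of $R^n$ has reduced homology only in degree $2n-3$. We prove this with rational coefficients, for every $n$ and every residue field, and with integral coefficients for $n\le 3$. A construction over finite filtered posets reduces the problem to the Koszul property of the Steinberg modules of $R$. We deduce that property from a spectral estimate in rank three.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a finite commutative local ring, e.g. $R=\Zb/p^a$ or $R=\Fb_p[t]/t^a$. The \emph{common basis complex} $\CB(R^n)$ has as vertices the proper non-zero direct summands of $R^n$. A collection of summands spans a simplex if there is a basis of $R^n$ such that each of them is generated by a subset of this basis. Rognes introduced this complex in \cite{Rog}. He constructed a filtration $F_\bullet K(R)$ of the $K$-theory spectrum by rank, together with equivalences
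\[
F_nK(R)/F_{n-1}K(R)\simeq\left(\Sigma^\infty\Sigma\CB(R^n)\right)_{h\GL_n(R)}.
\]
His connectivity conjecture \cite[Conjecture 12.3]{Rog} asserts that, over a local ring or a Euclidean domain, the reduced homology of $\CB(R^n)$ is concentrated in degree $2n-3$.

Here is the context. Galatius, Kupers and Randal-Williams \cite{GKRW} obtained the predicted connectivity of the homotopy orbits when the residue field is infinite. Miller, Patzt and Wilson \cite{MPW} proved the conjecture for fields, and related it to the Koszul property of Steinberg modules, which is known for fields by \cite{MNP}. Br\"uck, Piterman and Welker \cite{BPW} compared $\CB$ with a poset of partial decompositions, studied over finite fields in \cite{HHS}. On the Euclidean side, counterexamples have recently appeared \cite{CE}. These results leave open the case of finite local rings other than fields, where general position arguments are not available.

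Our main result, Theorem \ref{thm:main}, settles the rational form of the conjecture for all of these rings. For every finite commutative local ring $R$ and every $n\ge2$, we show that
\begin{equation}\label{eq:main}
\Ht_d(\CB(R^n);\Qb)=0\qquad\text{for } d\neq 2n-3,
\end{equation}
and we compute the remaining Betti number. There is no restriction on the residue field, so the statement includes $\Zb/4$. With integral coefficients we prove vanishing for $d\le n-1$ and $n\ge3$, which gives the conjecture itself in rank three. We do not prove the integral conjecture for $n\ge4$. What remains of it, for finite $R$, is to exclude torsion in the degrees $n\le d\le 2n-4$. Our method also does not cover infinite local rings such as $\Zb_p$.

A preliminary reduction uses a device from work of Braunling, Groechenig and Wolfson \cite{BGW}. To describe the index map, they extend Waldhausen's construction from chains to diagrams indexed by finite filtered posets. Instead of choosing a lattice, they use all tuples of lattices at once. These tuples form a contractible simplicial set, and a rigidity statement shows that the shape of the auxiliary poset is irrelevant. In Subsection \ref{sub:posets} we likewise use all tuples of \emph{frames}, i.e. decompositions of $R^n$ into lines, in place of lattices. A tuple of frames determines a finite filtered poset of summands, and a rigidity statement for these posets expresses $\CB(R^n)$ through Steinberg modules.

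Over a field one could now finish by echelon forms. In rank two, the frames in echelon form are the edges of a maximal tree in the graph of all frames, and in higher rank the echelon condition can be tested on pairs of lines. Over a local ring the last statement fails. We therefore replace the maximal tree by the orthogonal projection onto the gradients on this graph, and we control angles between such projections. This is a form of Garland's method \cite{Gar}, as developed for arrangements of subspaces in \cite{DJ,Kas,GO}; see also \cite{LLO} for the role of the constant $1/2$. The main work is in Subsection \ref{sub:three}, where we show that the relevant cosine is at most $1/2$ for every finite local ring. Subsection \ref{sub:compare} deduces \eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $R$ is a finite commutative local ring with maximal ideal $\m$ and residue field $k$ of order $q$. We write $V$ for a free $R$-module of rank $n$, and a bar denotes reduction modulo $\m$. We write $\Ct$ for augmented simplicial chains.

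\medskip
\paragraph{\bf Summands and Frames}
Summands of $V$ are free. Those of rank one and two are \emph{lines} and \emph{planes}. A \emph{decomposition} of $V$ is a set $\pi=\{V_1,\dots,V_r\}$ of non-zero summands with $V=\bigoplus V_i$. Decompositions form a finite poset $\Dec(V)$, in which $\pi\le\pi'$ if $\pi$ refines $\pi'$. Its final element is $\one=\{V\}$ and its minimal elements are the frames.

For a frame $f$, let $\langle f\rangle$ be the poset of proper non-zero sums of lines of $f$. For a finite poset $I$, let $NI$ be its order complex and $\Delta I$ the full simplex on its elements.

\begin{definition}
For $\pi\in\Dec(V)$, put
\[
T_\pi=\bigcup_{f\le\pi}N\langle f\rangle\ \subset\ \CB_\pi=\bigcup_{f\le\pi}\Delta\langle f\rangle .
\]
Thus $\CB_{\one}=\CB(V)$. We call $T(V)=T_{\one}$ the \emph{Tits complex}.
\end{definition}

Every flag of summands is split by a frame. Hence $T_\pi$ is the order complex of the poset of proper non-zero summands of the form $\bigoplus U_i$ with $U_i\subset V_i$.

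\medskip
\paragraph{\bf Steinberg Modules}
The \emph{Steinberg module} is $\St(V)=\Ht_{n-2}(T(V);\Zb)$. It equals $\Zb$ for $n=1$. An ordered frame has an \emph{apartment class}
\[
[L_1,\dots,L_n]=\sum_{\sigma\in S_n}\sgn(\sigma)\,
\big(L_{\sigma(1)}\subset L_{\sigma(1)}+L_{\sigma(2)}\subset\dots\subset L_{\sigma(1)}+\dots+L_{\sigma(n-1)}\big).
\]
It is known that $T(V)$ is spherical and that apartments generate $\St(V)$; see \cite{Sca}. We need a refinement, so we include a proof.

The \emph{pivot} $p(L)$ of a line $L\subset R^n$ is the position of the first unit coordinate of a generator. Let $v_L$ be the generator with $1$ in this position. Choose $N$ with $\m^N=0$. The \emph{weight} of $L$ is the integer with binary digits
\[
\varepsilon_{0,1},\dots,\varepsilon_{0,n},\varepsilon_{1,1},\dots,\varepsilon_{N-1,n},
\]
most significant first, where $\varepsilon_{j,i}=1$ if and only if $(v_L)_i\notin\m^{j+1}$.

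Let $f$ be a frame of a summand of $R^n$. Its weight is the sum of the weights of its lines. For distinct $L,L'\in f$, draw an arrow $L\to L'$ if $(v_L)_{p(L')}\ne0$. We call $f$ \emph{reduced} if there is no directed cycle.

\begin{lemma}\label{lem:ST}
Let $W\subset R^n$ be a summand of rank $r\ge1$. The reduced homology of $T(W)$ is concentrated in degree $r-2$, and the apartments of the reduced frames form a basis of $\St(W)$. The apartment of a non-reduced frame is a combination of apartments of reduced frames of smaller weight.
\end{lemma}

\begin{proof}
Suppose that $L\to L'$, and let $x=(v_L)_{p(L')}\in\m^j\setminus\m^{j+1}$. Replacing $v_L$ by $v_L-xv_{L'}$ changes the digit $\varepsilon_{j,p(L')}$ from $1$ to $0$ and preserves all earlier digits. So it lowers the weight.

A flag $Q$ split by $f$ corresponds to an ordered partition of $f$. Call $f$ \emph{normal} for $Q$ if every arrow points to a strictly later part. If $f$ is not normal, the above move gives a frame of smaller weight which splits $Q$.

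The normal frame is unique. Indeed, its pivots are distinct, since equal pivots produce arrows in both directions. The pivots of the first $b$ parts are therefore the leading positions of the non-zero vectors of $\bar Q_b$, where $Q_b$ is the sum of these parts. Projection to these coordinates is an isomorphism on $Q_b$. It sends the $v_L$ in the $b$-th part to standard basis vectors, and this determines them.

Filter $\Ct(T(W))$ by the weight of the normal frame. The associated graded complex has one summand for each frame $f$. It is spanned by those cells of the Coxeter sphere $N\langle f\rangle$ which lie in the open convex cone
\[
\{x_L<x_{L'}\text{ for all arrows }L\to L'\},
\]
the empty simplex being included when there are no arrows. The summand is zero if $f$ is not reduced. Otherwise its homology is $\Zb$ in degree $r-2$, generated by the leading term of the apartment of $f$. All assertions follow.
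\end{proof}

For $\pi=\{V_1,\dots,V_r\}$, the complex $T_\pi$ is the proper part of a product of bounded posets. By the K\"unneth formula for such products (cf. \cite{Wal}), its reduced homology is concentrated in degree $n-2$, where it equals
\begin{equation}\label{eq:kunneth}
\St_V(\pi):=\Ht_{n-2}(T_\pi)\cong\St(V_1)\otimes\dots\otimes\St(V_r).
\end{equation}
The isomorphism is given by the shuffle product, which concatenates apartments. We regard $\St_V$ as a functor on $\Dec(V)$.

\medskip
\paragraph{\bf Angles}
All Hilbert spaces are complex and finite dimensional, and all projections are orthogonal. For projections $e,e'$, let $e\wedge e'$ be the projection onto the intersection of their images, and put
\[
\cos(e,e')=\|ee'-e\wedge e'\|.
\]
Thus $\cos(e,e')\le c<1$ if and only if the spectrum of $ee'e$ lies in $[0,c^2]\cup\{1\}$. The facts about angles which we use are proved in the Appendix.

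\section{The Rational Homology of the Common Basis Complex}

\subsection{A Construction over Filtered Posets}\label{sub:posets}
In this subsection the coefficients are integral.

\subsubsection{Diagrams on the Poset of Decompositions}

\begin{definition}
Let $\Phi$ be a functor from $\Dec(V)$ to chain complexes. For $\rho\in\Dec(V)$, let
\[
\Cof_\rho(\Phi)=\bigoplus_{\pi_0<\dots<\pi_p=\rho}\Phi(\pi_0)[p]
\]
be the mapping cone of $\hocolim_{\pi<\rho}\Phi(\pi)\to\Phi(\rho)$. We abbreviate $\Cof=\Cof_{\one}$.
\end{definition}

This construction is exact in $\Phi$ and preserves objectwise quasi-isomorphisms.

\begin{example}\label{ex:rep}
Let $y_\rho$ be the functor with value $\Zb$ on $\{\pi\ge\rho\}$ and $0$ elsewhere. Then $\Cof(y_{\one})=\Zb$. For $\rho\ne\one$ the complex $\Cof(y_\rho)$ is acyclic, because the poset $\{\rho\le\pi<\one\}$ has a least element.
\end{example}

\subsubsection{Tuples of Frames and Rigidity}
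The next statement is close to the comparisons of \cite{MPW,BPW}. Its proof uses a contractible simplicial set of tuples, as in \cite{BGW}.

\begin{proposition}\label{prop:rigid}
For $n\ge2$ we have $\Ht_d(\CB(V))\cong H_{d-n+2}(\Cof(\St_V))$.
\end{proposition}

\begin{proof}
By \eqref{eq:kunneth}, it suffices to show that both maps in
\[
\Ct(\CB(V))\longrightarrow\Cof(\Ct(\CB_\bullet))\longleftarrow\Cof(\Ct(T_\bullet))
\]
are quasi-isomorphisms. For $\pi\ne\one$, the complex $\CB_\pi$ is a cone with any part of $\pi$ as apex. This settles the first map.

For a tuple of frames $F=(f_0,\dots,f_p)$, put $\langle F\rangle=\bigcap\langle f_i\rangle$. Fix $\pi$ and a simplex of $T_\pi$, possibly the empty one. The tuples of frames which refine $\pi$ and split this simplex form a non-empty $0$-coskeletal simplicial set, which is contractible. So $\Ct(T_\pi)$ has a resolution, natural in $\pi$, with $p$-th term
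\[
\bigoplus_{f_0,\dots,f_p\le\pi}\Ct(N\langle F\rangle).
\]
The same holds for $\CB_\pi$, with $\Delta\langle F\rangle$ in place of $N\langle F\rangle$.

The poset $I=\langle F\rangle\cup\{0,V\}$ is closed under sums and intersections, so it is a finite distributive lattice. A decomposition is refined by all $f_i$ if and only if its parts lie in $I$. There is a finest such decomposition $\rho$, given by the atoms of the Boolean algebra of complemented elements of $I$. The contribution of $F$ to the second map is therefore
\[
\Cof(y_\rho)\otimes\Ct(N\langle F\rangle)\longrightarrow\Cof(y_\rho)\otimes\Ct(\Delta\langle F\rangle).
\]
We claim that this is a quasi-isomorphism, whatever the shape of $I$. If $\rho\ne\one$, both sides are acyclic by Example \ref{ex:rep}. If $\langle F\rangle$ is empty, the map is the identity. In the remaining case $I$ is not Boolean, so the sum $A$ of its atoms differs from $V$. The inclusions $U\supset U\cap A\subset A$ then contract $N\langle F\rangle$, and both sides are again acyclic.
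\end{proof}

\subsubsection{A Presentation of the Steinberg Module}
For a plane $W$, the module $\St(W)$ consists of the combinations of lines with coefficient sum zero, and $[a,b]=a-b$.

\begin{definition}\label{def:K}
Let $M(V)$ be the free abelian group on the ordered frames of $V$. For $1\le i<n$, let $K_i\subset M(V)$ be generated by the sums
\[
\sum_j c_j\,(L_1,\dots,L_{i-1},a_j,b_j,L_{i+2},\dots,L_n)
\]
in which all $(a_j,b_j)$ are frames of a single plane $W$ and $\sum_jc_j[a_j,b_j]=0$ in $\St(W)$.
\end{definition}

The following is an analogue of Bykovskii's presentation over $\Zb$ \cite{Byk}.

\begin{proposition}\label{prop:quad}
The apartment map $Q(V):=M(V)/\sum_iK_i\to\St(V)$ is an isomorphism.
\end{proposition}

\begin{proof}
The map is onto by Lemma \ref{lem:ST}, and injective for $n\le2$ by definition. Let $n\ge3$ and argue by induction. Permuting a frame changes its class in $Q(V)$ only by a sign. Hence every relation among apartments of a proper summand remains valid in $Q(V)$ after adjoining a frame of a complement.

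Let $\lambda\colon V\to R$ be a surjection with kernel $H$. Let $Q_\lambda\subset Q(V)$ be spanned by the frames all of whose lines satisfy $\lambda(L)=R$ or $\lambda(L)=0$. We first show that $Q_\lambda$ injects into $\St(V)$. If $\lambda(u)=\lambda(u')=1$, the relation
\[
[u,u']=[u,u'-u]+[u'-u,u']
\]
lowers the number of lines outside $H$. So $Q_\lambda$ is the image of $\bigoplus_LQ(H)=\bigoplus_L\St(H)$, where $L$ runs through the complements of $H$. This sum injects into $\St(V)$, since its $L$-component is recovered from the coefficients of the flags beginning with $L$.

Now identify $V=R^n$. By Lemma \ref{lem:ST}, it suffices to show that every frame $f$ is a combination of reduced frames in $Q(V)$. We use induction on the weight. If a proper subset of $f$ carries a directed cycle, apply Lemma \ref{lem:ST} to the sum of these lines. This writes $f$ in terms of frames of smaller weight.

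Otherwise, if $f$ is not reduced, its pivots are distinct and its arrows form a single cycle of length $n$. Name the standard basis vectors $u_1,\dots,u_n$ along this cycle, beginning with the first coordinate. Then $f$ has generators
\[
v_i=u_i+a_iu_{i+1}\quad(i\in\Zb/n),\qquad a_n\in\m .
\]
Each of the $2^n$ choices $z_i\in\{u_i,v_i\}$ is a basis, and all of these frames except $f$ are reduced. In $\St(V)$ we have
\begin{equation}\label{eq:cross}
\sum_z(-1)^{\#\{i\,:\,z_i=u_i\}}[z_1,\dots,z_n]=0,
\end{equation}
because the term of an apartment indexed by $\sigma$ does not depend on $z_{\sigma(n)}$.

Put $\lambda(u_n)=1$. For $i=n-1,\dots,1$, put $\lambda(u_i)=-a_i\lambda(u_{i+1})$ if $a_i$ is a unit, and $\lambda(u_i)=1$ if not. Each $\lambda(u_i)$ is a unit, and each $\lambda(v_i)$ is a unit or zero. So all frames in \eqref{eq:cross} belong to $Q_\lambda$, and \eqref{eq:cross} holds in $Q(V)$.
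\end{proof}

\subsection{Frames in Rank Three}\label{sub:three}
The lines of a plane $W$ are the vertices of a graph whose edges are the frames of $W$. Two lines are adjacent if and only if their reductions differ. The graph is therefore complete multipartite, with $q+1$ parts of size $|\m|$, which we call \emph{classes}. A \emph{gradient} is a function on oriented edges of the form $d\phi(a,b)=\phi(a)-\phi(b)$. Let $P$ be the projection from alternating functions onto gradients.

In this subsection $n=3$. Let $\Fc$ be the space of alternating functions on ordered frames of $V$. Squared norms are sums over unordered frames, and a subscript restricts the range of summation. A \emph{block} is a decomposition $\beta=\{W,L\}$ into a plane and a line. The frames refining $\beta$ are the edges of the graph of $W$, and every frame lies in three blocks. Let $P_\beta$ be the projection of $\Fc$ which restricts to $\beta$, applies $P$, and extends by zero.

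\begin{proposition}\label{prop:gap}
The spectrum of $\Sc=\sum_\beta P_\beta$ on $\Fc$ lies in $[0,2]\cup\{3\}$.
\end{proposition}

We prove this after several lemmas. For $i\ne j$, let $E_{ij}$ be the projection which averages a function on ordered bases $(v_1,v_2,v_3)$ over the substitutions $v_j\mapsto v_j+tv_i$ with $t\in R$. Let $E'_{ij}$ be the average over $t\in\m$. Both preserve the functions on ordered frames.

\subsubsection{Cuspidal Functions}
Call $F\in\Fc$ \emph{cuspidal} if $E_{12}E_{13}F=E_{13}E_{23}F=0$. Since $F$ is alternating, the same equations then hold after any permutation of the indices.

\begin{lemma}\label{lem:cusp}
The orthogonal complement of the cuspidal functions is spanned by eigenvectors of $\Sc$ with eigenvalues $2$ and $3$.
\end{lemma}

\begin{proof}
Fix a line $L$ and an alternating function $h$ on the frames of $V/L$. Let $F_h\in\Fc$ be supported on the frames containing $L$, with $F_h(L,a,b)=h(a,b)$. On a block whose plane contains $L$, the function $F_h$ is a multiple of the gradient of the indicator function of $L$. On a block $\{W,L\}$ it equals $h$, and on all other blocks it vanishes. So $\Sc F_h=2F_h+F_{Ph}$.

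Dually, fix a plane $H$ and an alternating function $h$ on its frames. Let $F^h$ be supported on the frames with two lines in $H$, with $F^h(a,b,c)=h(a,b)$ for $a+b=H$. In the same way $\Sc F^h=2F^h+F^{Ph}$. The functions $F_h$ and $F^h$ span the complement in question.
\end{proof}

It remains to prove that
\begin{equation}\label{eq:goal}
\langle\Sc F,F\rangle\le2\|F\|^2\qquad\text{for cuspidal }F.
\end{equation}

\begin{lemma}\label{lem:field}
The inequality \eqref{eq:goal} holds if $R$ is a field.
\end{lemma}

\begin{proof}
Here we compute with ordered frames. The graph of a plane is complete on $q+1$ vertices. On a block we have $E_{12}F(a,b)=\psi(a)$ and $E_{21}F(a,b)=-\psi(b)$, where $\psi$ has sum zero, and $PF=\frac q{q+1}d\psi$. Hence $\Sc=\frac q{q+1}\sum_{i\ne j}E_{ij}$.

The six vectors $E_{ij}F$ have the same norm $t$. The above formulas give $\langle E_{12}F,E_{21}F\rangle=t^2/q$. By cuspidality, $E_{12}F$ is orthogonal to $E_{13}F$ and $E_{32}F$. Both $E_{12}F$ and $E_{23}F$ are killed by $E_{13}$, so Lemma \ref{lem:heis} gives $|\langle E_{12}F,E_{23}F\rangle|\le t^2/\sqrt q$. The same bound holds with $E_{31}$ in place of $E_{23}$.

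If $\sum E_{ij}F=zF$, then $z\|F\|^2=6t^2$ and $z^2\|F\|^2\le6t^2(1+1/q+2/\sqrt q)$. The corresponding eigenvalue of $\Sc$ is at most $(q+1+2\sqrt q)/(q+1)\le2$.
\end{proof}

\subsubsection{An Estimate in Rank Two}
Fix a plane $W$ and a class $c$. For an alternating function $h$ on the frames of $W$, let $h_c$ be its restriction to the pairs $(a,b)$ with $a\in c$ and $b\notin c$. Let $h_{\mathrm{out}}$ be its restriction to the edges which avoid $c$.

On functions of such pairs $(a,b)$ there are three commuting projections. The projection $A$ averages over $a$, the projection $E$ averages over $b$, and $E'$ averages $b$ within its class. Put
\[
h^0=(E'-E)h_c,\qquad h^1=(1-E')h_c,\qquad \kappa_0=\tfrac12,\qquad\kappa_1=\tfrac23 .
\]

\begin{lemma}\label{lem:two}
We have
\[
\|(1-P)h\|^2+\|h_{\mathrm{out}}\|^2\ \ge\ \sum_{t=0,1}\big(\|h^t\|^2-\kappa_t\|Ah^t\|^2\big).
\]
\end{lemma}

\begin{proof}
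Let $Ph=d\phi$. Outside $c$, write $\phi=\text{const}+\phi_0+\phi_1$. Here $\phi_0$ is constant on classes and has mean zero, and $\phi_1$ has mean zero on each class. View $\phi_t$ as a function of $(a,b)$ which depends only on $b$.

The graph outside $c$ is complete $q$-partite. Its Laplacian has eigenvalue $q|\m|$ on $\phi_0$ and $(q-1)|\m|$ on $\phi_1$. Hence
\[
\|(d\phi)_{\mathrm{out}}\|^2=q\|\phi_0\|^2+(q-1)\|\phi_1\|^2\ge2\|\phi_0\|^2+\|\phi_1\|^2 .
\]
On the edges avoiding $c$, use $|h-d\phi|^2+|h|^2\ge\frac12|d\phi|^2$. The left side of the lemma is then at least
\[
\|h^0+\phi_0\|^2+\|\phi_0\|^2+\|h^1+\phi_1\|^2+\tfrac12\|\phi_1\|^2 .
\]
Minimizing over $\phi_0,\phi_1$ in the image of $A$ gives the claim.
\end{proof}

\subsubsection{Characters of the Last Congruence Subgroup}
Suppose that $R$ is not a field, and choose a minimal non-zero ideal $(\iota)\cong k$. The group
\[
G=\{1+\iota Y:Y\in\End(\bar V)\}
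\]
is abelian. Its action on $\Fc$ commutes with $\Sc$ and preserves cuspidality. Fix a non-trivial additive character $\theta$ of $k$. Then $\Fc=\bigoplus_X\Fc_X$, where $X\in\End(\bar V)$ and $1+\iota Y$ acts on $\Fc_X$ by $\theta(\tr XY)$.

Given a basis, write $X\bar v_j=\sum_iX_{ij}\bar v_i$. Its frame is fixed by all diagonal $Y$. So $F\in\Fc_X$ is supported on frames in which $X$ has zero diagonal. We call these frames \emph{admissible}, and we consider only blocks containing one.

For a block $\beta=\{W,L\}$, let $X_W$ be the compression of $X$ to $\bar W$ along $\bar L$. It has trace zero. We call $\beta$ \emph{inactive} if $X_W$ is invertible, and \emph{active} otherwise. An active block is \emph{single} if $X_W\ne0$, and \emph{double} if $X_W=0$.

\begin{lemma}\label{lem:blocks}
Let $F\in\Fc_X$. If $\beta$ is inactive, then $P_\beta F=0$. If $\beta$ is single, each admissible frame in $\beta$ has a line in the class $c=\ker X_W$, and $\|P_\beta F\|=\|EF_c\|$.
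\end{lemma}

\begin{proof}
Write $P_\beta F=d\phi$ with $\phi$ of mean zero. Under $1+\iota\End(\bar W)$, the function $\phi$ transforms by the same character as $F$. So $\phi(a)\ne0$ forces $\tr X_WY=0$ for all $Y$ preserving $\bar a$. This means that $X_W\bar W\subset\bar a\subset\ker X_W$, which is impossible for an inactive block.

For a single block it says that $\phi$ is supported on $c$. The gradients of functions supported on $c$ are exactly the functions of $(a,b)$, $a\in c$, which depend only on $a$, extended by zero. This gives the formula. Finally, a nilpotent $2\times2$ matrix with zero diagonal is triangular.
\end{proof}

\subsubsection{Three Cases}
In the next three lemmas, $X\ne0$ and $F\in\Fc_X$ is cuspidal.

\begin{lemma}\label{lem:cyclic}
If $X$ is not nilpotent, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Call an admissible frame \emph{full} if its three blocks are active, i.e. if $X_{ij}X_{ji}=0$ for all $i,j$. Since $X$ is not nilpotent, a full frame can be ordered so that the non-zero entries are exactly $X_{12},X_{23},X_{31}$. Its blocks are single.

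Replacing $v_2$ by $v_2+tv_1$, with $t$ a unit, keeps these three entries and creates non-zero entries $X_{32}$ and $X_{13}$. The new frame thus has only one active block. So let $\beta$ be a block containing a full frame. In each set over which $E$ averages, a proportion $1/q$ of the frames is full, and the others have $\beta$ as their only active block. Since $\frac32\cdot\frac1q+\frac12(1-\frac1q)\le1$, the Cauchy--Schwarz inequality gives
\[
\|P_\beta F\|^2\le\tfrac23\|F\|^2_{\beta,\ \mathrm{full}}+2\|F\|^2_{\beta,\ \mathrm{not\ full}} .
\]
For the remaining active blocks use $\|P_\beta F\|^2\le\|F\|_\beta^2$. In the sum of these bounds every frame has coefficient at most $2$.
\end{proof}

\begin{lemma}\label{lem:regular}
If $X$ is nilpotent of rank two, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of frames which can be ordered so that $X$ is strictly upper triangular. This order is unique, we always use it, and $X_{12}X_{23}\neq0$. Since $\det X=0$, these are exactly the admissible frames with three active blocks. Let $S\subset\Omega$ be defined by $X_{13}=0$.

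A block meeting $\Omega$ is single, with all its admissible frames in $\Omega$, unless it is the block $\beta=\{Rv_1+Rv_3,Rv_2\}$ of a frame in $S$. Such a block is double. Let $c$ be the class of $v_1$ in it. The edges meeting $c$ give frames in $S$.

For an edge $(a,b)$ avoiding $c$, both $X\bar a$ and $X\bar b$ have a non-zero component along $\bar v_2$. Also $X\bar v_2$ has non-zero components along $\bar a$ and $\bar b$. So $\beta$ is the only active block of this frame. For $h=F|_\beta$, Lemma \ref{lem:two} gives
\[
2\|h_{\mathrm{out}}\|^2-\|Ph\|^2=\|(1-P)h\|^2+\|h_{\mathrm{out}}\|^2-\|h_c\|^2
\ge-\|Eh_c\|^2-\sum_t\kappa_t\|h^t\|^2 .
\]
All frames not yet considered have at most two active blocks, and these blocks contain none of the frames considered so far. Therefore
\[
2\|F\|^2-\langle\Sc F,F\rangle\ge\big\langle(2-E_{12}-E_{23}-E_{13}-1_S(\kappa_0Z_0+\kappa_1Z_1))F,F\big\rangle_\Omega,
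\]
where $Z_0=E'_{13}-E_{13}$ and $Z_1=1-E'_{13}$.

Pull $F$ back to the ordered bases over $\Omega$. The upper unitriangular group acts on them by substitutions, and its centre preserves $S$. We may therefore fix a central character $\psi$. If $\psi=1$, then $E_{12}F=E_{23}F=0$ by cuspidality, and the right side is non-negative. If $\psi\ne1$, we must show that
\begin{equation}\label{eq:threeproj}
\|\kappa1_S+E_{12}+E_{23}\|\le2,
\end{equation}
where $\kappa=\kappa_0$ if $\psi|_\m=1$, and $\kappa=\kappa_1$ otherwise.

The substitutions defining $E_{12}$ and $E_{23}$ change $X_{13}$ by $-\bar tX_{23}$ and $\bar tX_{12}$. Hence $\|1_SE_{12}\|^2$ and $\|1_SE_{23}\|^2$ are at most $1/q$. Put $\delta=\|E_{12}E_{23}\|$. By Lemma \ref{lem:gram}, the bound \eqref{eq:threeproj} holds provided that
\[
(2-\kappa)(1-\delta)\ge2\kappa/q.
\]
If $\psi|_\m\ne1$, then $\delta\le1/q\le1/2$ by Lemma \ref{lem:heis}, and the condition holds with $\kappa=2/3$. If $\psi|_\m=1$ and $q\ge3$, then $\delta\le1/\sqrt3$, and it holds with $\kappa=1/2$.

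Finally, let $\psi|_\m=1$ and $q=2$. The substitutions with $t\in\m$ now commute with $1_S$ and with the whole group, so we may assume that they act by scalars. If one of these scalars is not $1$, then $E_{12}$ or $E_{23}$ vanishes and \eqref{eq:threeproj} is clear. Otherwise
\[
\sigma_1=2E_{12}-1,\qquad\sigma_2=2E_{23}-1,\qquad\sigma_3=2\cdot1_S-1
\]
are self-adjoint involutions, the first two being the substitutions with $t=1$. They anticommute in pairs, because $\psi(1)=-1$ and both substitutions exchange $S$ with its complement. Thus $(\frac12\sigma_1+\frac12\sigma_2+\frac14\sigma_3)^2=\frac9{16}$, and the norm in \eqref{eq:threeproj} is at most $\frac54+\frac34=2$.
\end{proof}

\begin{lemma}\label{lem:minimal}
If $X$ is nilpotent of rank one, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the set of frames with a line reducing to $\operatorname{im}X$. Let $\Omega''$ be the set of frames with two lines whose sum reduces to $\ker X$. A rank one matrix with zero diagonal has disjoint row and column supports, so the admissible frames are those of $\Omega'\cup\Omega''$. Put $\Omega=\Omega'\cap\Omega''$. We order frames so that $\bar v_1$ spans $\operatorname{im}X$ on $\Omega'$, and $\bar v_1,\bar v_2$ span $\ker X$ on $\Omega''$.

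The double blocks $\{W,L\}$ are those with $\bar L=\operatorname{im}X$, which partition $\Omega'$, and those with $\bar W=\ker X$, which partition $\Omega''$. All other blocks are single. By Lemma \ref{lem:blocks} the single blocks contribute $E_{12}$ and $E_{13}$ on $\Omega'\setminus\Omega$, then $E_{13}$ and $E_{23}$ on $\Omega''\setminus\Omega$, and $E_{13}$ on $\Omega$. With $y=(E_{13}F)|_\Omega$, we obtain
\begin{equation}\label{eq:DD}
2\|F\|^2-\langle\Sc F,F\rangle=D'+D''-\|y\|^2,
\end{equation}
where
\[
D'=\sum_{\bar L=\operatorname{im}X}\|(1-P)F|_{\{W,L\}}\|^2+\big(\|F\|^2-\|E_{12}F\|^2-\|E_{13}F\|^2\big)_{\Omega'\setminus\Omega},
\]
and $D''$ is the corresponding expression for $\Omega''$.

On the image of $E_{13}$, the projections $E'_{12}$ and $E'_{23}$ commute. Write $y=\sum y_{st}$ with $s,t\in\{0,1\}$, where $E'_{12}$ acts on $y_{st}$ by $1-s$ and $E'_{23}$ acts by $1-t$. We claim that
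\begin{equation}\label{eq:gamma}
D'\ge\sum_{s,t}\gamma_{st}\|y_{st}\|^2,\qquad
\gamma_{00}=\gamma_{11}=\tfrac12,\quad\gamma_{01}=\tfrac13,\quad\gamma_{10}=\tfrac23 .
\end{equation}
The duality $(v_1,v_2,v_3)\mapsto(v_3^*,v_2^*,v_1^*)$ preserves blocks, gradients and cuspidality. It exchanges $\Omega'$ with $\Omega''$ and $E'_{12}$ with $E'_{23}$. So \eqref{eq:gamma} also gives $D''\ge\sum\gamma_{ts}\|y_{st}\|^2$. As $\gamma_{st}+\gamma_{ts}=1$, the lemma then follows from \eqref{eq:DD}.

To prove \eqref{eq:gamma}, fix a line $L=Rv_1$ reducing to $\operatorname{im}X$. A frame containing $L$ consists of a complement of $L$ and a frame $(a,b)$ of $V/L$. The complements form a torsor under $\Hom(V/L,L)$. Its unitary Fourier transform turns $F$ into a family of alternating functions $h_\chi$ on the frames of $V/L$. By cuspidality, $h_\chi=0$ for $\chi=1$.

For $\chi\ne1$, call a line $a\subset V/L$ \emph{null} if $\chi$ is trivial on the homomorphisms which kill $a$. Then $E_{13}$ and $E_{12}$ multiply $h_\chi(a,b)$ by the indicators that $a$, respectively $b$, is null. Two adjacent lines cannot both be null. So all null lines lie in one class, and each $\chi$ contributes a non-negative amount to $D'$.

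Let $c$ be the class $\ker X/\operatorname{im}X$. Only characters having a null line in $c$ contribute to $y$. Fix such a $\chi$, put $h=h_\chi$, and let $\nu$ be the indicator that $a$ is null. The contribution of $\chi$ to $D'$ is exactly the left side of Lemma \ref{lem:two}. Its contribution to $y$ is $\nu h_c=\nu h^0+\nu h^1$, because $E_{23}y=0$. The projection $E'_{23}$ acts on $\nu h^t$ by $1-t$.

Let $(a,b)$ be a basis of $V/L$ with $a$ null. The lines of $c$ are generated by the vectors $a+xb$ with $x\in\m$. Such a line is null if and only if $\chi$ is trivial on $Rx\,a^*\otimes v_1$. These $x$ form an ideal. Let $\alpha$ be the proportion of null lines in $c$. There are thus two possibilities: either $\alpha=1$ and $E'_{12}$ fixes $\nu h_c$, or $\alpha\le\frac12$ and $E'_{12}$ kills $\nu h_c$. These are the cases $s=0$ and $s=1$.

For $0\le\gamma<1$, the Cauchy--Schwarz inequality in the variable $a$ gives
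\[
\|Ah^t\|^2\le\Big(\frac{\alpha}{1-\gamma}+1-\alpha\Big)\big(\|h^t\|^2-\gamma\|\nu h^t\|^2\big).
\]
For $\gamma=\gamma_{st}$, the first factor is at most $2$ if $t=0$, and at most $3/2$ if $t=1$. In other words it is at most $1/\kappa_t$. Hence $\|h^t\|^2-\kappa_t\|Ah^t\|^2\ge\gamma_{st}\|\nu h^t\|^2$. Summing over $t$, $\chi$ and $L$ proves \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
We use induction on $|R|$. For fields, apply Lemmas \ref{lem:cusp} and \ref{lem:field}. Otherwise, Lemmas \ref{lem:cusp} and \ref{lem:cyclic}--\ref{lem:minimal} treat $\Fc_X$ for $X\ne0$.

The group $G$ is transitive on the lifts of an ordered frame of $V/\iota V$. So $\Fc_0$ is the space $\Fc$ for the ring $R/(\iota)$. The graph of a plane $W$ arises from that of $W/\iota W$ by replacing each vertex with $q$ copies. Pullback therefore preserves both the gradients and their orthogonal complement, the divergence-free functions. Thus $\Sc|_{\Fc_0}$ is the operator $\Sc$ for $R/(\iota)$, and the inductive hypothesis applies.
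\end{proof}

\subsection{Comparison}\label{sub:compare}
Now let $n\ge2$ be arbitrary. Let $\Hc$ be the space of all functions on ordered frames of $V$. Let $e_i$ be the projection onto the annihilator of $K_i$ (Definition \ref{def:K}). Its image consists of the functions which are gradients in $(L_i,L_{i+1})$ when $L_i+L_{i+1}$ and the other lines are fixed.

\begin{corollary}\label{cor:angle}
The projections $e_i$ and $e_j$ commute for $|i-j|\ge2$, and $\cos(e_i,e_{i+1})\le\frac12$.
\end{corollary}

\begin{proof}
For $|i-j|\ge2$, fix the two planes and the other lines. Then $e_i$ and $e_j$ act on different factors of a tensor product.

For the second claim, fix $L_i+L_{i+1}+L_{i+2}$ and the other lines. This reduces us to $n=3$ and $i=1$. The group $S_3$ acts on $\Hc$, and $e_2=\tau e_1\tau^{-1}$ for a $3$-cycle $\tau$. The transposition $(12)$ acts by $-1$ on the image of $e_1$ and conjugates $\tau$ to $\tau^{-1}$. So $T=e_1\tau e_1$ is self-adjoint, and $e_1e_2e_1=T^2$.

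Let $\epsilon$ be the projection onto $\Fc$. Then $3e_1\epsilon e_1=e_1+2T$, while $3\epsilon e_1\epsilon=\Sc$ on $\Fc$. These operators have the same non-zero eigenvalues. By Proposition \ref{prop:gap}, the spectrum of $T$ lies in $[-\frac12,\frac12]\cup\{1\}$.
\end{proof}

For a functor $\Phi$ on $\Dec(V)$, define the \emph{bar complex} by
\[
B_r(\Phi)=\bigoplus_{(V_1,\dots,V_r)}\Phi(\{V_1,\dots,V_r\}),\qquad 1\le r\le n.
\]
The sum runs over ordered decompositions, and the differential is the alternating sum of the maps which merge adjacent parts. The first assertion below is the Koszul property, over $\Qb$, of the Steinberg monoid of \cite{MNP}.

\begin{proposition}\label{prop:koszul}
We have $H_r(B(\St_V))\otimes\Qb=0$ for $r<n$. Integrally, $H_r(B(\St_V))=0$ for $r\le\min(2,n-1)$.
\end{proposition}

\begin{proof}
The type of an ordered decomposition is the set $J\subset\{1,\dots,n-1\}$ of positions at which an ordered frame has to be merged to produce it. By \eqref{eq:kunneth} and Proposition \ref{prop:quad}, the terms of type $J$ add up to $M(V)/\sum_{i\in J}K_i$, placed in degree $n-|J|$. The complex dual of this group is $\bigcap_{i\in J}\operatorname{im}e_i$. The first claim now follows from Corollary \ref{cor:angle} and Lemma \ref{lem:garland}.

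For the second, $B_2\to B_1$ is onto. Let $n\ge3$. Dividing $B_2$ by the image of $B_3$ identifies the $n-1$ images of each ordered frame. The quotient is therefore $M(V)/\sum_i\sum_{j\ne i}K_j=B_1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a finite commutative local ring, and let $n\ge2$.
\begin{enumerate}
\item[(a)] We have $\Ht_d(\CB(R^n);\Qb)=0$ for $d\ne2n-3$.
\item[(b)] We have $\Ht_d(\CB(R^n);\Zb)=0$ for $d>2n-3$ and for $d\le\min(n-1,2n-4)$. In particular, Rognes' conjecture holds for $R$ in ranks $n\le3$.
\item[(c)] Put $b_n=\dim\Ht_{2n-3}(\CB(R^n);\Qb)$, $b_1=1$, and $s_n=\operatorname{rank}\St(R^n)$. Then
\[
\sum_{n\ge1}(-1)^{n-1}\frac{b_n\,x^n}{|\GL_n(R)|}=\log\Big(1+\sum_{n\ge1}\frac{s_n\,x^n}{|\GL_n(R)|}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=R^n$. By Proposition \ref{prop:rigid}, we must study $\Cof(\St_V)$. This complex lives in degrees $0,\dots,n-1$, which gives the vanishing for $d>2n-3$.

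Replace $\St_V$ by its standard resolution
\[
\bigoplus_{\pi_0<\dots<\pi_p}\St_V(\pi_0)\otimes y_{\pi_p}[p],
\]
apply $B$, and filter by the number $s$ of parts of $\rho=\pi_p$. The graded pieces are sums of the complexes $\Cof_\rho(\St_V)\otimes B(y_\rho)$. Here $B(y_\rho)$ is the augmented chain complex of the Coxeter sphere of $S_s$, shifted by two. So its homology is $\Zb$ in degree $s$. In the derived category we obtain a map
\begin{equation}\label{eq:edge}
B(\St_V)\longrightarrow\Cof(\St_V)[1],
\end{equation}
whose fibre is an iterated extension of the complexes $\Cof_\rho(\St_V)[s]$ with $s\ge2$.

This fibre has no homology below degree $2$. So \eqref{eq:edge} is onto on $H_1$ and $H_2$, and Proposition \ref{prop:koszul} gives (b).

For (a), we show by induction on $n$ that $\Cof(\St_V)$ has rational homology only in degree $n-1$. This is clear for $n=1$. If $\rho=\{V_1,\dots,V_s\}$, then $\Dec(V)_{\le\rho}=\prod\Dec(V_i)$. By \eqref{eq:kunneth} and the Eilenberg--Zilber theorem,
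\[
\Cof_\rho(\St_V)\simeq\bigotimes_i\Cof(\St_{V_i}).
\]
For $s\ge2$, this has rational homology only in degree $n-s$. The fibre of \eqref{eq:edge} thus has rational homology only in degree $n$. Hence $H_r(B(\St_V))\to H_{r-1}(\Cof(\St_V))$ is rationally onto for $r<n$. Its source vanishes rationally by Proposition \ref{prop:koszul}, which completes the induction.

By (a), the Euler characteristic of $\Cof(\St_V)$ is $(-1)^{n-1}b_n$. Counting chains, it also equals $\sum_\pi\mu(\pi,\one)\operatorname{rank}\St_V(\pi)$, where $\mu$ is the M\"obius function. If $\pi$ has $r$ parts, the interval above it is a partition lattice, so $\mu(\pi,\one)=(-1)^{r-1}(r-1)!$. There are $|\GL_n(R)|/\prod|\GL_{n_i}(R)|$ ordered decompositions with ranks $(n_1,\dots,n_r)$. This proves (c).
\end{proof}

\begin{example}
For $R=\Zb/4$ we have $(s_1,s_2,s_3)=(1,5,113)$, and the groups $\GL_n(R)$ have orders $2$, $96$ and $86016$. The only non-zero reduced integral homology group of $\CB((\Zb/4)^3)$ is therefore $\Ht_3\cong\Zb^{1457}$.
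\end{example}

\section{Appendix}
This appendix proves the three facts about projections used above. They are variants of known results: compare \cite{EJ} for the first, and \cite{DJ,Kas,GO} for the other two.

\begin{lemma}\label{lem:heis}
Consider a unitary representation of the upper unitriangular subgroup of $\GL_3(R)$ with central character $\psi\ne1$. Let $E_{12}$ and $E_{23}$ be the averages over the two simple root groups. Then $\|E_{12}E_{23}\|\le1/\sqrt q$. If $\psi|_\m\ne1$, then $\|E_{12}E_{23}\|\le1/q$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the largest ideal on which $\psi$ is trivial. The commutator relation $[x_{12}(s),x_{23}(t)]=x_{13}(st)$ shows that $E_{12}x_{23}(t)E_{12}=0$ for $t\notin\mathfrak a$. So $\|E_{12}E_{23}E_{12}\|\le1/|R/\mathfrak a|$. We have $\mathfrak a\subset\m$, and the inclusion is strict in the second case.
\end{proof}

\begin{lemma}\label{lem:gram}
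Let $p_0,p_1,p_2$ be projections with $\|p_0p_1\|^2,\|p_0p_2\|^2\le\eta$ and $\|p_1p_2\|\le\delta$. If $0\le\kappa<2$ and $(2-\kappa)(1-\delta)\ge2\kappa\eta$, then $\|\kappa p_0+p_1+p_2\|\le2$.
\end{lemma}

\begin{proof}
Let $J(x_0,x_1,x_2)=\sqrt\kappa\,x_0+x_1+x_2$ on $\bigoplus\operatorname{im}p_i$. Our operator is $JJ^*$. The norm of $J^*J$ is at most the largest eigenvalue of
\[
\begin{pmatrix}\kappa&\sqrt{\kappa\eta}&\sqrt{\kappa\eta}\\ \sqrt{\kappa\eta}&1&\delta\\ \sqrt{\kappa\eta}&\delta&1\end{pmatrix}.
\]
This is the larger root of $(z-\kappa)(z-1-\delta)=2\kappa\eta$, which is at most $2$.
\end{proof}

\begin{lemma}\label{lem:garland}
Let $e_1,\dots,e_r$ be projections on $\Hc$, with images $\Hc_i$. Assume that
\begin{enumerate}
\item[(a)] $e_i$ and $e_j$ commute for $|i-j|\ge2$,
\item[(b)] $\cos(e_i,e_{i+1})\le1/2$ for $i\le r-2$, and $\cos(e_{r-1},e_r)\le1/\sqrt2$.
\end{enumerate}
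Then the complex $\dots\to\bigoplus_{i<j}\Hc_i\cap\Hc_j\to\bigoplus_i\Hc_i\to\Hc$ is exact except at $\Hc$.
\end{lemma}

\begin{proof}
Place $\Hc$ in degree zero, and use induction on $r$. The case $r=1$ is clear.

We first check that the subspaces $\Hc_i\cap\Hc_r$ of $\Hc_r$, for $i<r$, satisfy the hypotheses again. In view of (a), only the cosine $\delta$ between $\Hc_{r-2}\cap\Hc_r$ and $\Hc_{r-1}\cap\Hc_r$ needs attention. We may assume that $0<\delta<1$. Choose unit vectors $x$ and $y$ in these two subspaces such that each projects to $\delta$ times the other. By (a), $e_{r-2}y=\delta x$. Put $u=(e_{r-2}\wedge e_{r-1})x$ and $s=\|u\|^2$. Then $(e_{r-2}\wedge e_{r-1})y=\delta u$.

The bound on $\cos(e_{r-2},e_{r-1})$, applied to $x-u$ and $y-\delta u$, gives
\[
\delta^2(1-s)^2\le\tfrac14(1-s)(1-\delta^2s).
\]
The vector $x-\delta y\in\Hc_r$ is orthogonal to $\Hc_{r-1}\cap\Hc_r$. Pairing it with $u-\delta sy\in\Hc_{r-1}$ gives
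\[
s^2(1-\delta^2)^2\le\tfrac12(1-\delta^2)\,s\,(1-\delta^2s).
\]
The second inequality implies $1-s\ge\frac12(1-\delta^2s)>0$. The first then yields $\delta^2\le\frac12$, as required.

Our complex is the cone of the map from the complex of $(\Hc_i\cap\Hc_r)_{i<r}$ to the complex of $(\Hc_i)_{i<r}$. By induction, it has no homology above degree one.

A class in degree one is represented by a tuple $(x_i)$ with $\sum x_i=0$ which is orthogonal to all boundaries. Orthogonality means that $(e_i\wedge e_j)x_i=(e_i\wedge e_j)x_j$. With $t_i=\|x_i\|$, it follows that $\operatorname{Re}\langle x_i,x_j\rangle\ge-\cos(e_i,e_j)\,t_it_j$. Hence
\begin{align*}
0=\Big\|\sum x_i\Big\|^2&\ge\sum_it_i^2-\sum_{i\le r-2}t_it_{i+1}-\sqrt2\,t_{r-1}t_r\\
&=\tfrac12t_1^2+\tfrac12\sum_{i\le r-2}(t_i-t_{i+1})^2+\big(t_{r-1}/\sqrt2-t_r\big)^2 .
\end{align*}
So all $x_i$ vanish.
\end{proof}

\end{document}
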